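\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf 1}
\newcommand{\G}{\mathcal G_n}
\newcommand{\F}{\mathcal F}
\newcommand{\Oc}{\mathcal O}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Efficient $L^2$-approximation of occupation and local times for L\'evy processes with unknown law}
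\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Occupation and local times of a L\'evy process are estimated from high frequency observations. The smallest $L^2$-error is that of the conditional expectation, which depends on the law of the process. A single explicit estimator, computed from the observations alone, is shown to attain this error asymptotically, constant included, for every L\'evy process that has local times and satisfies the sector condition. This covers all symmetric L\'evy processes with local times, and requires no scaling, smoothness or moment assumption. Riemann sum estimators of stable local times are shown to be inefficient for every kernel and bandwidth, which confirms a conjecture of Altmeyer and Le Gu\'evel.
\end{abstract}

\section{Introduction}

Consider a real L\'evy process $X=(X_t)_{t\ge0}$ and a fixed horizon $T>0$. Its occupation time of a Borel set $A$ and its local time at a level $y$ are
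\[
\Oc_T(A)=\int_0^T\I_A(X_t)\,dt\qquad\text{and}\qquad L_T(y)=\frac{d\Oc_T}{dy}(y).
\]
Suppose that $X$ is seen only at the times $t_k=k\Delta_n$, $k=0,\dots,n$, where $\Delta_n=T/n$, and let $\G$ be the sigma field of these observations. No estimator has a smaller $L^2$-error than $\E[\Oc_T(A)|\G]$ or $\E[L_T(y)|\G]$, and we call an estimator \emph{efficient} if the ratio of its error to this minimum tends to one as $n\to\infty$. The conditional expectations are built from the bridges of $X$, so they are available only when the law of $X$ is known. The usual substitutes are Riemann sums such as
\begin{equation}\label{eq:riemann}
\frac{\Delta_n}{2h_n}\sum_{k=1}^n\I_{[y-h_n,y+h_n]}(X_{t_{k-1}}),
\end{equation}
which need no model but lose accuracy. This article asks whether the loss is the price of not knowing the law. Our main result says that it is not: one estimator is efficient simultaneously for all L\'evy processes that have local times and satisfy the sector condition.

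Riemann sums for occupation and local times have been analysed for diffusions in \cite{Bor,Jac,NO,KMN}, and for other Markovian and non-Markovian processes in \cite{AC,Alt}. Exact efficiency was taken up by Ivanovs and Podolskij \cite{IP}. They proved limit theorems for the conditional expectations in the case of Brownian motion with drift, and showed that its parameters may be replaced by estimates. Altmeyer and Le Gu\'evel \cite{AL} computed the minimal errors for symmetric $\alpha$-stable processes. For $\alpha>1$ they found the Riemann sums to be rate optimal, proved that they are inefficient for occupation times, and conjectured the same for local times. They also cautioned against using the stable conditional expectation when the process is not exactly stable. Amorino, Jaramillo and Podolskij \cite{AJP} obtained central limit theorems for the conditional expectations of stable processes with known law, and conjectured an extension to locally stable processes. All these efficiency results rest on self-similarity. To our knowledge, no efficient estimator of local times was known outside of parametric families.

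Our estimator learns the bridge of $X$ from the increments. In Fourier coordinates, the mean occupation measure of the bridge is determined by logarithmic means of two values of the characteristic function of one increment. We insert a thresholded empirical characteristic function into this formula. Thresholding and continuous logarithms are familiar from the estimation of L\'evy densities \cite{DK,DJM}, and we split the sample as in \cite{Bic,Sch}. The difficulty is that we assume no regularity. The characteristic function may return close to one at very distant frequencies, where its logarithm is ambiguous and where the true peaks have to be told apart from noise. The key observation is that the mere existence of local times limits this behaviour. A sumset inequality bounds the measure of each level set of the exponent, multiplied by the logarithm of the ratio of its diameter to its measure (Lemma \ref{lem:level}). This bound makes the bridge learnable from $n$ increments, and it shows that the frequencies with an ambiguous logarithm are negligible. Sumsets of level sets of characteristic functions were used by Hal\'asz \cite{Hal} to estimate concentration functions.

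Section \ref{sec:levy} describes the class of processes. Section \ref{sec:minimal} determines the minimal error and shows that Riemann sums miss it. The estimator and the main result, Theorem \ref{thm:main}, are in Section \ref{sec:optimal}. Section \ref{sec:proofs} contains the proofs.

\section{Main results}

\subsection{L\'evy processes with local times}\label{sec:levy}

Let $X_0=0$, write $\E[e^{iuX_t}]=e^{-t\psi(u)}$ and put $q=\Re\psi$. Our standing assumption is
\begin{equation}\label{eq:A}\tag{A}
\int_\R\frac{du}{1+q(u)}<\infty\qquad\text{and}\qquad\sup_{u\in\R}\frac{|\Im\psi(u)|}{1+q(u)}<\infty .
\end{equation}
The second part is the sector condition. When it holds, the first part is necessary and sufficient for the occupation measure to have a density \cite[Theorem V.1]{Ber}. Thus \eqref{eq:A} holds for every symmetric L\'evy process with local times. It also holds for every L\'evy process with a Gaussian component, and for every process attracted in small time to a stable law of index $\alpha>1$.

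Under \eqref{eq:A}, $X_t$ has a bounded continuous density $p_t$ for $t>0$, and
\begin{equation}\label{eq:LT}
L_t(y)=\lim_{N\to\infty}\frac1{2\pi}\int_{-N}^Ne^{-iuy}\int_0^te^{iuX_s}\,ds\,du
\end{equation}
in $L^2(\P)$, uniformly in $y$ (see Lemma \ref{lem:interval}). Throughout, $\mu\neq0$ denotes a finite signed measure with compact support, $\F\mu(u)=\int e^{-iux}\mu(dx)$, and
\[
\Gamma(\mu)=\int_\R L_T(x)\,\mu(dx),\qquad R_n(\mu)=\norm{\E[\Gamma(\mu)|\G]-\Gamma(\mu)}^2_{L^2(\P)}.
\]
The choice $\mu=\delta_y$ gives $L_T(y)$, and $\mu(dx)=f(x)dx$ gives $\int_0^Tf(X_t)dt$.

\subsection{The minimal error and the Riemann estimators}\label{sec:minimal}

We first identify the benchmark. Define
\begin{gather*}
U_n=\int_\R\frac{du}{\Delta_n^{-1}+q(u)},\qquad
\kappa_n=\frac1{\Delta_n}\int_\R\E[\Var(L_{\Delta_n}(x)|X_{\Delta_n})]\,dx,\\
\rho_n(\mu)=\Delta_n^2\int_\R|\F\mu(u)|^2\frac{1+q(u)}{(1+\Delta_nq(u))^2}\,du .
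\end{gather*}

\begin{theorem}\label{thm:min}
Assume \eqref{eq:A}. Then $R_n(\mu)\asymp\rho_n(\mu)$ as $n\to\infty$ for every $\mu$. Moreover, $\kappa_n\asymp U_n$, and for every $y\in\R$
\[
\lim_{n\to\infty}\kappa_n^{-1}\norm{\E[L_T(y)|\G]-L_T(y)}^2_{L^2(\P)}=\E[L_T(y)]>0 .
\]
\end{theorem}

If $q(u)\asymp|u|^\alpha$ at infinity, then $U_n\asymp\Delta_n^{1-1/\alpha}$. If $q(u)\asymp|u|(\log|u|)^\beta$ with $\beta>1$, then $U_n\asymp(\log n)^{1-\beta}$. For stable processes the constant agrees with that of \cite{AJP}; the additional factor $C(\alpha)^{-2}$ displayed in the version of \cite{AL} cited here should be omitted.

The next result confirms the conjecture of \cite{AL}. It applies to \eqref{eq:riemann} with any deterministic bandwidth, and equally to any other kernel or quadrature weights.

\begin{proposition}\label{prop:riemann}
Let $\psi(u)=|u|^\alpha$ with $1<\alpha\le2$. There is $C_\alpha>1$ such that, for all $y\in\R$ and all measurable functions $f_{n,k}$,
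\[
\liminf_{n\to\infty}\frac{\norm{\sum_{k=0}^nf_{n,k}(X_{t_k})-L_T(y)}^2_{L^2(\P)}}{\norm{\E[L_T(y)|\G]-L_T(y)}^2_{L^2(\P)}}\ge C_\alpha .
\]
\end{proposition}

\subsection{Optimal estimation with unknown law}\label{sec:optimal}

Let $\xi_k=X_{t_k}-X_{t_{k-1}}$, let $\phi=e^{-\Delta_n\psi}$ be their characteristic function, and put
\[
Y_u=\frac1{\Delta_n}\int_0^{\Delta_n}e^{iuX_s}ds,\qquad g_u(\xi)=\E[Y_u|X_{\Delta_n}=\xi].
\]
By \eqref{eq:LT} and the Markov property,
\begin{equation}\label{eq:oracle}
\E[L_T(x)|\G]=\frac{\Delta_n}{2\pi}\sum_{k=1}^n\int_\R e^{iu(X_{t_{k-1}}-x)}g_u(\xi_k)\,du .
\end{equation}
The integral converges absolutely in $L^2(\P)$ by Lemma \ref{lem:freq}(i). Set $r_u=g_up_{\Delta_n}$, so that $g_u=r_u/r_0$. Independence of the increments gives
\begin{equation}\label{eq:Lambda}
\Lambda(u,v):=\int_\R e^{iv\xi}r_u(\xi)\,d\xi=\phi(v)\int_0^1e^{-s\Delta_n(\psi(u+v)-\psi(v))}ds .
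\end{equation}
This involves $\log\phi$ only through its increment from $v$ to $u+v$.

Let $J$ be one of the sets $J_1=\{1,\dots,\lfloor n/2\rfloor\}$ and $J_2=\{\lfloor n/2\rfloor+1,\dots,n\}$. From the increments with index in $J$ we estimate $g_u$ in three steps.

\emph{Frequencies.} Define
\[
\hat\phi(v)=\frac1{\#J}\sum_{k\in J}e^{iv\xi_k}\I_{\{|\xi_k|\le1\}},\qquad
\sigma(v)=\log n\sqrt{\frac{\log(n+|v|)}n},\qquad\tau_n=\frac1{\log n}.
\]
Let $S$ be the compact set $\{v:|\hat\phi(v)|\ge3\sigma(v)\}$, replaced by $\emptyset$ if its Lebesgue measure exceeds $n^2$. Let $I$ be the (possibly empty) connected component of $0$ in $\{u\in S:|\hat\phi(u)|\ge\tau_n\}$, and let $M=\{u\in I:|\hat\phi(u)|\le1-\tau_n\}$.

\emph{Logarithmic means.} If the segment from $v$ to $u+v$ lies in $S$, put
\[
D(u,v)=\int_v^{u+v}\frac{\hat\phi'(v')}{\hat\phi(v')}dv',\qquad\hat\Lambda(u,v)=\hat\phi(v)\int_0^1e^{sD(u,v)}ds .
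\]
Otherwise put $\hat\Lambda(u,v)=0$. Let $\hat r_u(\xi)=(2\pi)^{-1}\int e^{-iv\xi}\hat\Lambda(u,v)dv$, and note that $\hat r_0$ is real.

\emph{The bridge.} With the convention $0/0=0$, let
\begin{equation}\label{eq:ghat}
\hat g_u(\xi)=\begin{cases}
\hat r_u(\xi)/\max(|\hat r_u(\xi)|,\hat r_0(\xi)),&u\in M,\\
(1+e^{iu\xi})/2,&u\in S\setminus M\text{ and }|\hat\phi(u)|\ge1/2,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}

Write $\hat g^{(k)}$ for the estimate computed from the half of the sample that does not contain $k$. Our estimator of the local time is the real, bounded and continuous function
\[
\hat L_n(x)=\frac{\Delta_n}{2\pi}\sum_{k=1}^n\int_\R e^{iu(X_{t_{k-1}}-x)}\hat g^{(k)}_u(\xi_k)\,du .
\]
We set $\hat\Gamma_n(\mu)=\int\hat L_n\,d\mu$, and $\hat\Oc_n(A)=\int_A\hat L_n(x)dx$ for bounded $A$. For a half-line $A$, fix a smooth function $\chi$ of compact support that equals one near the endpoint of $A$. Then $\hat\Oc_n(A)$ is defined as $\int_A\chi(x)\hat L_n(x)dx$ plus the trapezoidal sum for $\int_0^T((1-\chi)\I_A)(X_t)dt$. None of these definitions refers to the law of $X$.

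\begin{theorem}\label{thm:main}
Let $X$ be any L\'evy process satisfying \eqref{eq:A}.
\begin{enumerate}
\item For every $y\in\R$,
\[
\lim_{n\to\infty}\frac{\norm{\hat L_n(y)-L_T(y)}_{L^2(\P)}}{\norm{\E[L_T(y)|\G]-L_T(y)}_{L^2(\P)}}=1 .
\]
\item For every half-line and every bounded interval $A$ of positive length,
\[
\lim_{n\to\infty}\frac{\norm{\hat\Oc_n(A)-\Oc_T(A)}_{L^2(\P)}}{\norm{\E[\Oc_T(A)|\G]-\Oc_T(A)}_{L^2(\P)}}=1 .
\]
\item If in addition $q(v)\le C(1+q(u))$ for some $C$ and all $|v|\le|u|$, then $\hat\Gamma_n(\mu)$ is efficient for $\Gamma(\mu)$ for every $\mu$.
\end{enumerate}
\end{theorem}

Part (iii) includes the occupation times of all bounded Borel sets of positive measure. Efficiency also leads to confidence intervals. With $M$, $D$ and $\hat g$ computed from $J_1$, let
\[
\hat\kappa_n=\frac{\Delta_n}{2\pi}\int_M\Big(2\Re\int_0^1(1-s)e^{sD(u,0)}ds-\frac1{\#J_2}\sum_{k\in J_2}|\hat g_u(\xi_k)|^2\Big)du .
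\]

\begin{corollary}\label{cor:clt}
Assume \eqref{eq:A} and let $y\in\R$. Then, stably in law with respect to $\sigma(X_t:t\le T)$,
\[
\kappa_n^{-1/2}(\hat L_n(y)-L_T(y))\longrightarrow L_T(y)^{1/2}\mathcal N,
\]
where $\mathcal N$ is standard normal and independent of $X$. Suppose also that $q(su)\ge cs^\alpha q(u)$ for some $c>0$, $\alpha>1$ and all $s,u\ge1$. Then $\hat\kappa_n/\kappa_n\to1$ in probability, and hence $(\hat L_n(y)-L_T(y))/(\hat\kappa_n\hat L_n(y))^{1/2}$ is asymptotically standard normal conditionally on $\{L_T(y)>0\}$.
\end{corollary}

The first statement holds for $\E[L_T(y)|\G]$ as well. For local times at a fixed horizon, this gives the extension conjectured in \cite[Remark 2.6]{AJP}, and no bias term appears.

\begin{remark}\label{rem}
We comment on the scope of the results.
\begin{enumerate}
\item If $X$ is known to be symmetric, the extra condition in Theorem \ref{thm:main}(iii) can be dropped after a small change. Replace $\hat\phi$ by $|\hat\phi|$, use $D(u,v)=\log|\hat\phi(u+v)/\hat\phi(v)|$ whenever $v,u+v\in S$, and take $I=\{u\in S:|\hat\phi(u)|\ge\tau_n\}$.
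\item The limits hold for each fixed process and are not claimed to be uniform over \eqref{eq:A}. The thresholds were chosen to keep the proof short, and are not tuned for small samples.
\item We make no claim for processes without local times, or for processes that violate the sector condition, such as those of bounded variation with a drift.
\end{enumerate}
\end{remark}

\section{Proofs}\label{sec:proofs}

We assume \eqref{eq:A} and take $n$ large, with $\Delta=\Delta_n\le1$. The constants in $\lesssim$ and $\asymp$ may depend on the law of $X$, on $T$ and on $\mu$. We write $|B|$ for Lebesgue measure and $\norm\cdot$ for the norm of $L^2(\P)$. Inside $\norm\cdot$ and $\E$, functions of $\xi$ are evaluated at an independent copy of $X_\Delta$; in $V$ below this copy is $X_\Delta$ itself. Put
\[
z=\Delta\psi,\quad a=\Delta q,\quad w=\frac{\Delta+a}{(1+a)^2},\quad W=\int_\R\frac{du}{1+a(u)},\quad V(u)=\norm{Y_u-g_u(X_\Delta)}^2,
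\]
and $B_t=\{u:a(u)\le t\}$. Then $\rho_n(\mu)=\Delta\int|\F\mu|^2w$, and $U_n=\Delta W\to0$ by dominated convergence. Recall that $\sqrt a$ is subadditive and that $|\psi(u)|\lesssim1+u^2$. The sector condition gives $|z|\lesssim\Delta+a$. We use the maximal inequality \cite[Section 5.1]{BSW}
\begin{equation}\label{eq:max}
\P\Big(\sup_{s\le\Delta}|X_s|\ge r\Big)\lesssim\Delta\sup_{|u|\le1/r}|\psi(u)|,\qquad r>0 .
\end{equation}

Let $G(x)=\int_0^Tp_t(x)dt=\E[L_T(x)]$ and $G_n=\Delta\sum_{k=1}^{n-1}p_{t_k}$. Since
\begin{equation}\label{eq:greenF}
\Delta\sum_{k=1}^ne^{-t_kq}\le\int_0^Te^{-tq}dt\lesssim\frac1{1+q},
\end{equation}
Fourier inversion and dominated convergence show that $G$ is bounded and continuous and that $G_n\to G$ uniformly. In particular, for $f\ge0$ and $x\in\R$,
\begin{equation}\label{eq:green}
\sum_{k=0}^{n-1}\E[f(x+X_{t_k})]\lesssim\sup f+\Delta^{-1}\int_\R f .
\end{equation}
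By \eqref{eq:A} and the Cauchy--Schwarz inequality, $\int_1^\infty q(u)u^{-2}du=\infty$. So $X$ has unbounded variation, and $X_t$ has support $\R$ \cite[Theorem 24.10]{Sat}. Therefore $p_{t/2}$ is positive on a dense open set, and $p_t=p_{t/2}*p_{t/2}$ and $G$ are positive everywhere.

The auxiliary Lemmas \ref{lem:level}--\ref{lem:interval} are proved in Section \ref{sec:aux}, independently of the rest.

\subsection{Proofs of results on the minimal error and the Riemann estimators}

\subsubsection{Proof of Theorem \ref{thm:min}}

The contribution to $\Gamma(\mu)$ of one time step started at $x$ is
\[
Z_x=\int L_\Delta(x'-x)\mu(dx')=\frac\Delta{2\pi}\int_\R\F\mu(u)e^{iux}Y_u\,du,
\]
where the last integral is a limit as in \eqref{eq:LT}. Let $Q(x)=\E[\Var(Z_x|X_\Delta)]$. Given $\G$, the pieces of the path between observations are independent. Hence
\begin{equation}\label{eq:Rn}
R_n(\mu)=\sum_{k=0}^{n-1}\E[Q(X_{t_k})]=Q(0)+\Delta^{-1}\int_\R G_nQ .
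\end{equation}
By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\Delta^{-1}\int_\R Q=\frac\Delta{2\pi}\int_\R|\F\mu|^2V\asymp\rho_n(\mu).
\end{equation}
The comparison follows from Lemma \ref{lem:freq}(ii), which gives $V\lesssim w$ everywhere and $V\gtrsim w$ on $\{q\ge1\}$. The set $\{q<1\}$ has finite measure and contributes $O(\Delta^2)$ to $\rho_n(\mu)$. On the other hand, the middle term of \eqref{eq:planch} is $\gtrsim\Delta^2\int|\F\mu|^2q(1+q)^{-2}$, and this integral is positive because the zeros of $\F\mu$ are isolated. In particular,
\begin{equation}\label{eq:rholow}
\rho_n(\mu)\gtrsim\Delta^2 .
\end{equation}

To bound $Q(0)$, split the integral defining $Z_0$ into $B_1$ and its complement. Minkowski's inequality and the Cauchy--Schwarz inequality on $B_1$, and Lemma \ref{lem:interval}(i) on the complement, give
\[
Q(0)\lesssim\Delta^2|B_1|\int_{B_1}|\F\mu|^2V+\Delta^2W\int_{B_1^c}\frac{|\F\mu|^2}{1+a}\lesssim U_n\rho_n(\mu)=o(\rho_n(\mu)).
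\]
This proves $R_n(\mu)\lesssim\rho_n(\mu)$.

For the lower bound we localise $Q$. Let $\theta=\inf\{s:|X_s|\ge r\}$, and let $N_r$ be the set of points at distance more than $r$ from the support of $\mu$. For $x\in N_r$, only the path after time $\theta$ contributes to $Z_x$. Plancherel's theorem and the strong Markov property therefore yield
\begin{align}
\Delta^{-1}\int_{N_r}Q&\le\frac1{2\pi\Delta}\int_\R|\F\mu(u)|^2\,\E\Big[\I_{\{\theta<\Delta\}}\Big|\int_\theta^\Delta e^{iuX_s}ds\Big|^2\Big]du\nonumber\\
&\lesssim\P(\theta<\Delta)\,\Delta\int_\R\frac{|\F\mu|^2}{1+a}.\label{eq:loc}
\end{align}
By \eqref{eq:max} and $\Delta/(1+a)\le w$, this is $\lesssim\rho_n(\mu)\sup_{|u|\le1/r}|\psi(u)|$. So for a fixed large $r$, at least half of the mass of $Q$ lies in the compact set $N_r^c$. There $G_n$ is eventually bounded away from zero, and \eqref{eq:Rn} gives $R_n(\mu)\gtrsim\rho_n(\mu)$.

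Now let $\mu=\delta_y$, so that \eqref{eq:planch} equals $\kappa_n$. We have $w\le1/(1+a)$, and $w\ge1/(2+2a)$ outside $B_1$. As $B_1+B_1\subseteq B_4$, the Brunn--Minkowski inequality gives $|B_4\setminus B_1|\ge|B_1|$. Hence $\int w\asymp W$, that is, $\kappa_n\asymp U_n$. The right-hand side of \eqref{eq:loc} is now $o(U_n)$ for every $r>0$. Thus
\begin{equation}\label{eq:Kn}
K_n:=Q/(\Delta\kappa_n)\ \text{ are probability densities converging weakly to }\delta_y,
\end{equation}
and \eqref{eq:Rn} shows that $R_n(\delta_y)/\kappa_n\to G(y)$.\qed

\subsubsection{Proof of Proposition \ref{prop:riemann}}

The variables $\bar X_k=\Delta^{-1/\alpha}(X_{t_k}-y)$ form a random walk with step density $p_1$. By scaling,
\[
\E[L_T(y)|\G]=\Delta^{1-1/\alpha}\sum_{k=1}^n\gamma(\bar X_{k-1},\bar X_k),\qquad
\gamma(x,x')=\int_0^1\frac{p_s(-x)p_{1-s}(x')}{p_1(x'-x)}ds .
\]
The function $\gamma$ is continuous and nonnegative, and $\int\gamma(x,x)dx=1$.

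We claim that $\gamma(x,x')$ is not of the form $f_1(x)+f_2(x')$. If it were, we could shift a constant to make $f_1$ and $f_2$ nonnegative, hence integrable. In the notation of Section \ref{sec:optimal} with step size one, we would get
\[
g_u(\xi)=\int e^{-iux}\gamma(x,x+\xi)dx=c_1+c_2e^{iu\xi},
\]
with $c_1,c_2$ depending only on $u$. Then $\Lambda(u,v)=c_1\phi(v)+c_2\phi(u+v)$ for all $v$. Compare this with \eqref{eq:Lambda}. The choice $v=-u/2$ gives $c_1+c_2=1$. Adding the identities for $v=0$ and $v=-u$ gives $2\int_0^1\phi(u)^sds=1+\phi(u)$, which is false for $u\ne0$ by strict convexity.

Consequently the continuous function $\gamma(x_1,x_1')-\gamma(x_1,x_2')-\gamma(x_2,x_1')+\gamma(x_2,x_2')$ has positive $L^2$-norm on some cube $[-r,r]^4$. It does not change when $f_1(x)+f_2(x')$ is subtracted from $\gamma$, so
\begin{equation}\label{eq:nonadd}
\inf_{f_1,f_2}\int_{[-r,r]^2}(\gamma(x,x')-f_1(x)-f_2(x'))^2dx\,dx'>0 .
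\end{equation}

Let $\mathcal D=\sum_kf_{n,k}(X_{t_k})-\E[L_T(y)|\G]$, which we may assume to be square integrable. Condition on all $\bar X_k$ except the pairs $(\bar X_{3j+1},\bar X_{3j+2})$, $0\le j<\lfloor n/3\rfloor$. These pairs are then independent, and $\mathcal D$ is a sum of functions of single pairs. Each such function is $-\Delta^{1-1/\alpha}\gamma$ plus a function of the first coordinate plus a function of the second. If $|\bar X_{3j}|,|\bar X_{3j+3}|\le r$, the conditional density of the $j$th pair is bounded below on $[-r,r]^2$. Adding the conditional variances and using \eqref{eq:nonadd}, we find $c,c'>0$, depending only on $\alpha$, with
\[
\norm{\mathcal D}^2\ge c\Delta^{2-2/\alpha}\sum_{j=1}^{\lfloor n/3\rfloor-1}\P(|\bar X_{3j}|\le r)=(c'+o(1))\Delta^{1-1/\alpha}G(y).
\]
The last step is the uniform convergence $G_n\to G$, with step size $3\Delta$. The squared error of the estimator is $R_n(\delta_y)+\norm{\mathcal D}^2$, and $\kappa_n$ is a constant multiple of $\Delta^{1-1/\alpha}$ by scaling. Theorem \ref{thm:min} completes the proof.\qed

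\subsection{Proofs of optimal estimation results}

We first show how an error in the bridge propagates to the estimator. The proof uses the martingale approximation of Gordin and Lif\v{s}ic \cite{GL}.

\begin{lemma}\label{lem:risk}
Let $h_u(\xi)$ be deterministic and jointly measurable with $\int\norm{h_u}du<\infty$. Put
\[
H(x,\xi)=\frac\Delta{2\pi}\int_\R\F\mu(u)e^{iux}h_u(\xi)du,\qquad
e(u)=(1+U_na(u))\norm{h_u}^2+\frac{|\E h_u|^2}{\Delta+(a(u)\wedge1)}.
\]
Then, uniformly in $x\in\R$, $m\le n$ and $h$,
\[
\Big\lVert\sum_{k=1}^mH(x+X_{t_{k-1}},\xi_k)\Big\rVert^2\lesssim\mathcal E:=\Delta\int_\R|\F\mu(u)|^2e(u)\,du .
\]
\end{lemma}

\begin{proof}
Write $x_k=x+X_{t_k}$ and $f(x)=\E H(x,\cdot)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:supH}
\Big(\Delta\int|\F\mu|\norm{h_u}du\Big)^2\le\Delta^2W\int|\F\mu|^2(1+a)\norm{h_u}^2du\lesssim\mathcal E .
\end{equation}
So $\sup_x\norm{H(x,\cdot)}^2\lesssim\mathcal E$, while $\int\norm{H(x,\cdot)}^2dx\lesssim\Delta\mathcal E$ by Plancherel's theorem. By \eqref{eq:green}, the martingale $\sum_k(H(x_{k-1},\xi_k)-f(x_{k-1}))$ has second moment $\lesssim\mathcal E$.

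It remains to treat $\sum_kf(x_{k-1})$. Let $PF(x)=\E[F(x+X_\Delta)]$ and
\[
F(x)=\frac\Delta{2\pi}\int_\R\F\mu(u)e^{iux}\frac{\E h_u}{1-e^{-\Delta}\phi(u)}du,
\]
so that $f=F-e^{-\Delta}PF$. Note that $|1-e^{-\Delta}\phi|\gtrsim\Delta+(a\wedge1)$. Outside $B_1$ we bound the integral by \eqref{eq:supH}. On $B_1$ we use the Cauchy--Schwarz inequality and $\Delta\int(\Delta+a)^{-1}=\int(1+q)^{-1}<\infty$. This gives $\sup|F|^2\lesssim\mathcal E$. Now
\[
\sum_{k=1}^mf(x_{k-1})=F(x_0)-F(x_m)+(1-e^{-\Delta})\sum_{k=1}^mPF(x_{k-1})+\sum_{k=1}^m\big(F(x_k)-PF(x_{k-1})\big).
\]
The first three terms are $\lesssim\sup|F|$. The last sum is a martingale with conditional variances $(P|F|^2-|PF|^2)(x_{k-1})$, and
\[
\int_\R(P|F|^2-|PF|^2)=\frac{\Delta^2}{2\pi}\int_\R|\F\mu|^2|\E h_u|^2\frac{1-|\phi|^2}{|1-e^{-\Delta}\phi|^2}du\lesssim\Delta\mathcal E .
\]
We conclude by \eqref{eq:green}.
\end{proof}

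Next we show that the bridge can be learned. Fix $J\in\{J_1,J_2\}$, and let $\Omega_n$ be the event that $|\hat\phi(v)-\phi(v)|\le\sigma(v)$ for all $v\in\R$. Put $\lambda_n=\log\log n$ and $B=B_{5\log n}$.

\begin{lemma}\label{lem:learn}
We have $\P(\Omega_n^c)=O(n^{-10})$. On $\Omega_n$, for all $n$ beyond a deterministic index:
\begin{enumerate}
\item $S\subseteq B$ and $\sigma\le n^{-1/5}$ on $B$. Moreover, $|\phi|\ge2\sigma$ on $S$ and $|\phi|<4\sigma$ outside $S$.
\item For $u\in I$, we have $a(u)\le\lambda_n+1$ and $\norm{\hat g_u-g_u}^2\le n^{-1/6}$ if $u\in M$, where $\hat g_u$ is held fixed in the norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\hat\phi$ and $\E\hat\phi$ are $1$-Lipschitz, and $|\E\hat\phi-\phi|\le\P(|X_\Delta|>1)=O(1/n)$. For fixed $v$, Hoeffding's inequality gives
\[
\P(|\hat\phi(v)-\E\hat\phi(v)|>\sigma(v)/2)\le4(n+|v|)^{-(\log n)^2/48}.
\]
Summing over $v\in n^{-1}\mathbb Z$ proves the first claim.

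(i). Let $d=\max B$ and $\bar\sigma=\sigma(d)$. Since $W=o(n)$, Lemma \ref{lem:level} gives $|B|\lesssim n\log n$ and $|B|\log(n+d)\lesssim n(\log n)^2$. Also $|B|\gtrsim\sqrt n$, because $a(v)\lesssim\Delta(1+v^2)$. Hence
\begin{equation}\label{eq:noise}
\bar\sigma^2|B|\lesssim(\log n)^4,\qquad\bar\sigma\lesssim n^{-1/4}(\log n)^2 .
\end{equation}
On $\Omega_n$, the inequality $|\hat\phi(v)|\ge3\sigma(v)$ implies $|\phi(v)|\ge2\sigma(v)\ge n^{-1/2}$, so $a(v)\le\frac12\log n$. The set of such $v$ is thus contained in $B$ and has measure less than $n^2$. All claims in (i) follow.

(ii). Let $u\in I$. Then $[-|u|,|u|]\subseteq I$, so $|\phi|\ge\tau_n-n^{-1/5}$ and $a\le\lambda_n+1$ on this interval. We compare $\hat\Lambda(u,v)$ with $\Lambda(u,v)$, using that $|\Lambda(u,v)|\le\max(|\phi(v)|,|\phi(u+v)|)$.

Suppose first that $a(v)\le4\log n$, and let $\Sigma$ be the segment from $v$ to $u+v$. By subadditivity, $\sqrt a$ varies by at most $\sqrt{\lambda_n+1}$ on $\Sigma$. So $\Sigma\subseteq B$, and any two values of $|\phi|$ on $\Sigma$ differ by a factor of at most
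\[
\eta_n=\exp\big(C\sqrt{\lambda_n\log n}\big)=n^{o(1)}.
\]
If $\Sigma\not\subseteq S$, then $\hat\Lambda(u,v)=0$ and $|\phi|<4\bar\sigma$ somewhere on $\Sigma$, so $|\Lambda(u,v)|\le4\eta_n\bar\sigma$. If $\Sigma\subseteq S$, then $|\hat\phi/\phi-1|\le1/2$ on $\Sigma$. Hence $\hat\phi=\phi e^\epsilon$ there, with $\epsilon$ continuous and $|\epsilon|\le2\sigma/|\phi|\le1$. In this case
\begin{equation}\label{eq:D}
D(u,v)=-z(u+v)+z(v)+\epsilon(u+v)-\epsilon(v),
\end{equation}
and therefore
\[
|\hat\Lambda(u,v)-\Lambda(u,v)|\le\max_\Sigma|\phi|\int_0^1\big|e^{s\epsilon(u+v)+(1-s)\epsilon(v)}-1\big|ds\lesssim\eta_n\bar\sigma .
\]

If $a(v)>4\log n$, then $v\notin S$ and $\hat\Lambda(u,v)=0$. Moreover $a(u+v)\ge a(v)/2$, so $|\Lambda(u,v)|^2\le e^{-a(v)}$. The integral of this bound over all such $v$ is $\lesssim n^{-4}W\log n=o(1)$. By Plancherel's theorem and \eqref{eq:noise}, we obtain, uniformly in $u\in I$,
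\begin{equation}\label{eq:rL2}
\int_\R|\hat r_u-r_u|^2d\xi\lesssim\eta_n^2\bar\sigma^2|B|+1\le n^{o(1)} .
\end{equation}

Now let $u\in M$ and put $\hat p=\max(|\hat r_u|,\hat r_0)$. Since $r_0=\max(|r_u|,r_0)$, we have $|\hat p-r_0|\le|\hat r_u-r_u|+|\hat r_0-r_0|$. From $r_0(\hat g_u-g_u)=(r_0-\hat p)\hat g_u+\hat r_u-r_u$ and $|\hat g_u|\le1$ we get
\[
r_0|\hat g_u-g_u|\le2|\hat r_u-r_u|+|\hat r_0-r_0| .
\]
Apply \eqref{eq:rL2} to $u$ and to $0\in I$. Together with \eqref{eq:max}, this gives for $0<\ell\le1$
\[
\norm{\hat g_u-g_u}^2\le4\P(|X_\Delta|>\ell)+2\int_{-\ell}^\ell r_0|\hat g_u-g_u|\,d\xi\lesssim\Delta\ell^{-2}+\ell^{1/2}n^{o(1)} .
\]
The choice $\ell=n^{-2/5}$ yields the bound $n^{-1/5+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have
\[
\norm{\hat\Gamma_n(\mu)-\Gamma(\mu)}^2=R_n(\mu)+\norm{\hat\Gamma_n(\mu)-\E[\Gamma(\mu)|\G]}^2 .
\]
By Theorem \ref{thm:min}, $\hat\Gamma_n(\mu)$ is efficient once the last term is $o(\rho_n(\mu))$.

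\emph{Step 1: sample splitting.} By \eqref{eq:oracle}, $\hat\Gamma_n(\mu)-\E[\Gamma(\mu)|\G]$ is the sum of two terms, one over $k\in J_1$ and one over $k\in J_2$. In each, condition on the other half of the increments. This fixes $h_u=\hat g_u-g_u$ and the starting point, which is $0$ or $X_{t_{\lfloor n/2\rfloor}}$. The term then has the form treated in Lemma \ref{lem:risk}.

Since $|\hat g_u|\le\I_S(u)$ and $|S|\le n^2$, the conditional second moment is always $\lesssim n^4+\sup_x\norm{L_T(x)}^2\lesssim n^4$. So $\Omega_n^c$ contributes $O(n^{-6})$, which is negligible by \eqref{eq:rholow}. It suffices to bound the function $e$ of Lemma \ref{lem:risk} on $\Omega_n$.

\emph{Step 2: a bound at each frequency.} Let $b$ and $b^*$ be the smallest positive solutions of $a(b)=1$ and $a(b^*)=\lambda_n-1$. Then $b\to\infty$ and $b\le W$. Subadditivity gives $a\le j^2$ on $[0,jb]$ for $j\in\mathbb N$, so $b^*/b\to\infty$. By Lemma \ref{lem:learn}(i), $[-b^*,b^*]\subseteq I$. We go through the three cases of \eqref{eq:ghat}.

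For $u\in M$ we have $\tau_n/2\le a\le\lambda_n+1$, so $w\gtrsim\tau_n$. Lemma \ref{lem:learn}(ii) gives $e\lesssim n^{-1/6}\log n\lesssim\tau_nw$.

In the second case $a\le1$, and Lemma \ref{lem:freq}(iii) gives $e\lesssim(\Delta+a)^2\lesssim(\Delta+a)w$. If $u\in I$, then $|\hat\phi(u)|>1-\tau_n$, so $a\le2\tau_n$ and $e\lesssim\tau_nw$. If $u\notin I$, we just use $e\lesssim w/(1+a)$.

In the third case $u\notin I$, and $a\ge1/2$ by Lemma \ref{lem:learn}(i). Lemma \ref{lem:freq}(i) gives $e\lesssim(1+U_na)a^{-2}\lesssim(U_n+(1+a)^{-1})w$.

Altogether,
\begin{equation}\label{eq:excess}
\begin{gathered}
\norm{\hat\Gamma_n(\mu)-\E[\Gamma(\mu)|\G]}^2\lesssim(\tau_n+U_n)\rho_n(\mu)+n^{-6}+E_n,\\
\text{where}\quad E_n=\Delta\int_{|u|>b^*}|\F\mu|^2\frac w{1+a}\,du .
\end{gathered}
\end{equation}
It remains to show that $E_n=o(\rho_n(\mu))$. Under the condition in (iii), $a(u)\ge(\lambda_n-1)/C-\Delta$ for $|u|>b^*$. This proves (iii).

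\emph{Step 3: local times.} Let $\mu=\delta_y$, so that $\rho_n(\mu)\asymp\Delta W$. Fix $t\ge1$ and put $d=\max B_t$, $\beta=|B_t|/2$. As $w\le1/(1+a)$,
\[
\frac{E_n}{\Delta W}\le\frac1t+\frac{2\beta}W\I_{\{d>b^*\}} .
\]
If $d>b^*$, Lemma \ref{lem:level}(ii) gives $\lambda_n-1=a(b^*)\le16t(d/\beta)^2$. Lemma \ref{lem:level}(i) then shows that
\[
\frac\beta W\le\frac{8t}{\log(d/\beta)}\le\frac{16t}{\log((\lambda_n-1)/(16t))}\longrightarrow0 .
\]
Letting $n\to\infty$ and then $t\to\infty$ proves (i).

\emph{Step 4: occupation times.} Let $\mu$ have density $\I_A$ if $A$ is bounded, and $\chi\I_A$ if $A$ is a half-line. In both cases $|\F\mu(u)|^2\lesssim u^{-2}$, and $\int_u^{u+1}|\F\mu|^2\gtrsim u^{-2}$ for $u$ larger than some $u_0\ge1$. The first bound gives $E_n\lesssim\Delta/b^*$.

By subadditivity, $w(u+s)\asymp w(u)$ uniformly in $u$ and $|s|\le1$. Also $1=a(b)\le2a(u)+2a(b-u)$, so $\int_0^ba\ge b/4$. Since $w\ge a/4$ on $[0,b]$,
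\[
\rho_n(\mu)\gtrsim\Delta\int_{u_0}^\infty\frac{w(u)}{u^2}du\ge\frac\Delta{4b^2}\int_{u_0}^ba(u)\,du\gtrsim\frac\Delta b .
\]
Hence $E_n=o(\rho_n(\mu))$, which proves (ii) for bounded $A$.

For a half-line, $f=(1-\chi)\I_A$ is smooth and bounded with bounded derivatives. By integration by parts, the error of its trapezoidal sum is the integral against $df(X_t)$ of a deterministic function bounded by $\Delta/2$. The drift and the predictable quadratic variation of the semimartingale $f(X)$ have bounded densities, so this error is $O(\Delta)$ in $L^2(\P)$. The same bound then holds for the error of the conditional expectation of $\int_0^Tf(X_t)dt$. Since $\rho_n(\mu)\gtrsim\Delta/W=\Delta^2/U_n$, both errors are $o(\rho_n(\mu)^{1/2})$. The triangle inequality finishes the proof.
\end{proof}

For the variant in Remark \ref{rem}(i), $\phi$ is positive, so $|\hat\phi|$ is within $\sigma$ of $\phi$ on $\Omega_n$. The proof of Lemma \ref{lem:learn}(ii) applies with $\Sigma=\{v,u+v\}$ and uses only $a(u)\le\lambda_n+1$. Now $I\supseteq B_{\lambda_n-1}$, so the integral defining $E_n$ may be taken over $\{a>\lambda_n-1\}$. It is then $o(\rho_n(\mu))$ for every $\mu$.

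\begin{proof}[Proof of Corollary \ref{cor:clt}]
By Theorem \ref{thm:main}(i), we may replace $\hat L_n(y)$ by $\E[L_T(y)|\G]$. Let $L^{(k)}=L_{t_k}(y)-L_{t_{k-1}}(y)$ and $\zeta_k=\kappa_n^{-1/2}(\E[L^{(k)}|\G]-L^{(k)})$. Given $\G$, the $\zeta_k$ are independent and centred. Lemma \ref{lem:interval}(ii) and the Markov property give
\[
\sum_k\E[\zeta_k^4]\lesssim\kappa_n^{-2}U_n^3\,\E[L_T(y)]\to0 .
\]
Put $A_n(f)=\Delta\sum_{k=0}^{n-1}f(X_{t_k})$ and recall $K_n$ from \eqref{eq:Kn}. The difference $\sum_k\E[\zeta_k^2|\G]-A_n(K_n)$ is a sum of martingale differences for the filtration of the observations. Its variance is at most $\sum_k\E[\zeta_k^4]$.

We show that $A_n(K_n)\to L_T(y)$ in probability. For bounded integrable $f$, expand the square and use the Markov property, \eqref{eq:greenF} and \eqref{eq:green}. This gives
\[
\E[A_n(f)^2]\lesssim\Big(\Delta\sup|f|+\int|f|\Big)\Big(\Delta\sup|f|+\int\frac{|\F f|}{1+q}\Big).
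\]
Take $f=K_n-K^\epsilon$, where $K^\epsilon$ is the normal density with mean $y$ and variance $\epsilon$. Lemma \ref{lem:interval}(ii) gives $\Delta\sup K_n\lesssim U_n^2/\kappa_n\to0$. So by \eqref{eq:Kn},
\[
\limsup_{n\to\infty}\E[A_n(K_n-K^\epsilon)^2]\lesssim\int_\R\frac{1-e^{-\epsilon u^2/2}}{1+q(u)}du,
\]
which vanishes as $\epsilon\to0$. Finally, $A_n(K^\epsilon)\to\int K^\epsilon L_T$ almost surely, and $\int K^\epsilon L_T\to L_T(y)$ in $L^2(\P)$ as $\epsilon\to0$.

Lyapunov's theorem, applied conditionally on $\G$, now gives $\E[e^{is\sum_k\zeta_k}|\G]\to e^{-s^2L_T(y)/2}$ in probability. Since $X$ is continuous in probability, $\E[Z|\G]\to Z$ in $L^1(\P)$ for every bounded $\sigma(X_t:t\le T)$-measurable $Z$. Stable convergence follows.

For the second part, recall that $\kappa_n=(2\pi)^{-1}\Delta\int V\asymp\Delta W$ and
\[
V(u)=2\Re\int_0^1(1-s)e^{-sz(u)}ds-\norm{g_u}^2 .
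\]
Condition on the increments in $J_1$ and work on $\Omega_n$. By \eqref{eq:D} and Lemma \ref{lem:learn}, the integrand of $\hat\kappa_n$ differs from $V(u)$ by $O(n^{-1/12})$ in conditional mean, uniformly on $M$. Moreover $|M|\lesssim\lambda_nW$. Outside $M$, either $a\le2\tau_n$ or $|u|>b^*$. The scaling assumption gives $a(u)\ge c(u/b)^\alpha$ for $u\ge b$, so
\[
\int_{M^c}V\lesssim\tau_nW+\int_{b^*}^\infty(b/u)^\alpha du=o(W).
\]
Thus $\hat\kappa_n/\kappa_n\to1$ in probability. The last claim follows from stable convergence.
\end{proof}

\subsection{Auxiliary lemmas}\label{sec:aux}

The first lemma describes the level sets $B_t$. It relies on Raikov's theorem \cite{Rai}, see also \cite{Mac,Tao}: nonempty compact subsets $B,B'$ of the circle $\R/d\mathbb Z$ satisfy $|B+B'|\ge\min(|B|+|B'|,d)$.

\begin{lemma}\label{lem:level}
For $t\ge1$ the set $B_t$ is compact. With $d=\max B_t$ and $\beta=|B_t|/2$:
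\begin{enumerate}
\item $\beta\le tW$ and $\beta\log(d/\beta)\le8tW$;
\item $a(u)\le16t(d/\beta)^2$ for all $|u|\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $|B_t|\le(1+t)W$. For the moment, let $d>0$ be any point of $B_t$, and put $B=B_t\cap[0,d]$ and $\beta=|B|>0$. Let $kB$ denote the $k$-fold sumset. By Raikov's theorem, its image in $\R/d\mathbb Z$ has measure at least $\min(k\beta,d)$. The set $kB+\{0,d,\dots,(k-1)d\}$ contains at least $k$ points of every residue class that it meets. By subadditivity it is contained in $B_{4k^2t}$. Hence
\[
|B_{4k^2t}|\ge k^2\beta\qquad\text{for }1\le k\le d/\beta .
\]
We have $W=\int_0^\infty|B_s|(1+s)^{-2}ds$. For each $k=2^j\le d/\beta$, the range $4k^2t\le s<16k^2t$ contributes at least $\beta/(8t)$ to this integral. These ranges are disjoint, and there are at least $\log(d/\beta)$ of them. So $\beta\log(d/\beta)\le8tW$.

If $B_t$ were unbounded, we could let $d\to\infty$ while $\beta\to|B_t|/2\in(0,\infty)$, a contradiction. Thus $B_t$ is compact, and $d=\max B_t$ gives (i).

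For (ii) take $k=\lceil d/\beta\rceil\le2d/\beta$. The image of $kB$ in the circle is compact and has full measure, so it is the whole circle. Every $u\in[0,d)$ is therefore of the form $u'-jd$ with $u'\in kB$ and $0\le j\le k$. Subadditivity gives $\sqrt{a(u)}\le2k\sqrt t$.
\end{proof}

The second lemma concerns a single frequency. Let $g_u^0(\xi)=(1+e^{iu\xi})/2$.

\begin{lemma}\label{lem:freq}
Uniformly in $u$, with $a=a(u)$:
\begin{enumerate}
\item $\norm{g_u}\le\min(1,4/a)$;
\item $a/(1+a)^2\lesssim V(u)\lesssim w(u)$;
\item if $a\le1$, then $\norm{g_u^0-g_u}\lesssim\Delta+a$ and $|\E[g_u^0-g_u]|\lesssim(\Delta+a)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=z(u)$. Independence of the increments gives
\begin{equation}\label{eq:Y2}
\norm{Y_u}^2=\int_{[0,1]^2}e^{-|s-t|a-i(s-t)\Im z}ds\,dt=2\Re\int_0^1(1-s)e^{-sz}ds .
\end{equation}
Cut $[0,\Delta]$ into $N$ equal parts and approximate $Y_u$ in $L^2(\P)$ by $N^{-1}\sum_{j=1}^Ne^{iuX_{j\Delta/N}}$. Averaging this sum over all permutations of the $N$ increments does not change its conditional expectation given $X_\Delta$. The average has second moment
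\[
N^{-2}\sum_{j,l=1}^N\E\exp\Big(-\frac{\#(\Pi_j\setminus\Pi_l')}Nz-\frac{\#(\Pi_l'\setminus\Pi_j)}N\bar z\Big),
\]
where $\Pi_j$ and $\Pi_l'$ are independent uniform subsets of $\{1,\dots,N\}$ of sizes $j$ and $l$. The size of their intersection has mean $jl/N$ and variance at most $N$. Letting $N\to\infty$, we obtain
\begin{equation}\label{eq:g2}
\norm{g_u}^2\le\int_{[0,1]^2}e^{-(s+t-2st)a-i(s-t)\Im z}ds\,dt .
\end{equation}
Since $s+t-2st\ge s(1-s)+t(1-t)$ and $\int_0^1e^{-as(1-s)}ds\le4/a$, this proves (i).

Let $c(s,t)=s\wedge t-st$. Subtracting \eqref{eq:g2} from \eqref{eq:Y2} gives
\begin{align}
V(u)&\ge\int_{[0,1]^2}e^{-zs-\bar zt}\,e^{2ast}\big(e^{2ac(s,t)}-1\big)ds\,dt\nonumber\\
&\ge2a\Phi(z),\qquad\text{where }\ \Phi(z)=\int_{[0,1]^2}e^{-zs-\bar zt}c(s,t)\,ds\,dt .\label{eq:Vlow}
\end{align}
For the second inequality, expand both exponentials and note that products of the positive semidefinite kernels $st$ and $c(s,t)$ are positive semidefinite. The number $\Phi(z)$ is the variance of the function $s\mapsto\int_0^se^{-zr}dr$ under the uniform law on $[0,1]$. So $\Phi$ is smooth and positive, with $\Phi(0)=1/12$. This proves the lower bound in (ii) for $z$ in any bounded set. For large $|z|$ the sector condition gives $|z|\asymp a$, and \eqref{eq:Y2} and (i) yield $V(u)\ge2a/|z|^2-O(a^{-2})\gtrsim1/a$. Also $V(u)\le\norm{Y_u}^2\le2/a$, which is the upper bound in (ii) for $a>1$.

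Let now $a\le1$, so that $|z|\lesssim\Delta+a\lesssim1$. The signed measure $\nu=ds-(\delta_0+\delta_1)/2$ on $[0,1]$ has total mass zero, and $\iint|s-t|\,\nu(ds)\nu(dt)=-1/6$. Expanding the kernel in \eqref{eq:Y2} to first order gives
\[
V(u)+\norm{g_u^0-g_u}^2=\norm{Y_u-g_u^0(X_\Delta)}^2=a/6+O(|z|^2).
\]
This implies the upper bound in (ii). By \eqref{eq:Vlow}, $V(u)\ge a/6-O(|z|^2)$, so $\norm{g_u^0-g_u}^2=O(|z|^2)$. Finally, $\E[g_u^0-g_u]=(1+e^{-z})/2-\int_0^1e^{-sz}ds=O(|z|^2)$.
\end{proof}

The last lemma gives moment bounds on one time step. Part (i) holds for any step size, and so it justifies \eqref{eq:LT}.

\begin{lemma}\label{lem:interval}
\begin{enumerate}
\item For integrable $F$, $\ \norm{\int F(u)Y_u\,du}^2\lesssim W\int|F|^2/(1+a)$.
\item For $x\in\R$ and $j\in\mathbb N$, $\ \E[L_\Delta(x)^j]\le j!\,U_n^{j-1}\E[L_\Delta(x)]\le j!\,U_n^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
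(i). Put $\omega=1+a$. For $s<t$ we have $|\E e^{i(uX_s-vX_t)}|=e^{-sq(u-v)-(t-s)q(v)}$. Integrating over $s$ and $t$ bounds the left-hand side by a constant times
\[
\iint\frac{|F(u)||F(v)|}{\omega(u-v)\omega(v)}du\,dv\le\iint\frac{|F(u)|}{\sqrt{\omega(u)}}\frac{|F(v)|}{\sqrt{\omega(v)}}\Big(\frac1{\omega(u-v)}+\frac1{\sqrt{\omega(u-v)\omega(v)}}\Big)du\,dv,
\]
where we used $\sqrt{\omega(u)}\le\sqrt{\omega(v)}+\sqrt{\omega(u-v)}$. The first kernel in brackets is convolution with a function of integral $W$. The second has Hilbert--Schmidt norm $W$. Both therefore have operator norm at most $W$ on $L^2(\R)$.

(ii). Fourier inversion gives $\E[L_\Delta(x)]\le(2\pi)^{-1}\int(1-e^{-a})/q\le U_n$. So for a bounded probability density $K$, we have $\E\int_0^\Delta K(x'+X_s)ds\le U_n$ for all $x'$. Ordering the time variables and applying the Markov property $j-1$ times, we get Kac's bound
\[
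\E\Big[\Big(\int_0^\Delta K(X_s)ds\Big)^j\Big]\le j!\,U_n^{j-1}\,\E\int_0^\Delta K(X_s)ds .
\]
Let $K$ converge weakly to $\delta_x$ and use Fatou's lemma.
\end{proof}

\end{document}
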